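# RIPless compressed sensing without golfing or chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Plan proved that a fixed, approximately $s$-sparse vector can be recovered stably from $O(\mu s\log n)$ noisy isotropic measurements of coherence $\mu$. We give a short proof that treats the LASSO, the Dantzig selector and basis pursuit together. It uses no golfing scheme, matrix concentration, covering numbers or majorizing measures. The only quoted result is Bernstein's inequality in Euclidean space. The proof also lowers the worst-case loss in the error bound to $\sqrt{\log n}$, which we show is optimal for the $\ell_2$ error.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$, and let $a_1,\dots,a_m$ be independent copies of a random vector $a\in\mathbb C^n$ with $\mathbb E\,aa^*=I$. Assume that $\|a\|_\infty^2\le\mu$ almost surely. More generally, as in [CP], it is enough that the event $E=\{\|a\|_\infty^2>\mu\}$ satisfies

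$$
\mathbb P(E)\le\frac1{mn},\qquad \mathbb E\big[\|a\|_2^2\,\mathbf 1_E\big]\le\frac1{20\sqrt n}. \tag{1}
$$

Let $A$ be the matrix with rows $a_i^*/\sqrt m$. For a fixed $x\in\mathbb R^n$ we observe

$$
y=Ax+\zeta,\qquad \zeta=\sigma z/\sqrt m,
$$

where $z\sim N(0,I)$ is independent of $A$. Put $\gamma=10\sigma\sqrt{(\log n)/m}$, and consider two programs over $\bar x\in\mathbb R^n$:

- **LASSO** ($\sigma>0$): minimize $\frac12\|A\bar x-y\|_2^2+\gamma\|\bar x\|_1$.
- **Dantzig selector** ($\sigma\ge0$): minimize $\|\bar x\|_1$ subject to $\|A^*(A\bar x-y)\|_\infty\le\gamma$.

For $\sigma=0$ the Dantzig constraint is equivalent to $A\bar x=y$, so the program is basis pursuit. Write $x_s$ for a best $s$-sparse approximation of $x$.

**Theorem 1.** *There are absolute constants $C_0,C$ with the following property. Let $\beta\ge0$ and $1\le s\le n$, and suppose that*

$$
C_0(1+\beta)\,\mu s\log n\le m\le n .
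$$

*Then, with probability at least $1-3/n-e^{-\beta}$, every solution $\hat x$ of either program satisfies*

$$
\sqrt s\,\|\hat x-x\|_2+\|\hat x-x\|_1\le C(1+\alpha_s)\left(\|x-x_s\|_1+s\sigma\sqrt{\frac{\log n}{m}}\right),
$$

*where*

$$
\alpha_s=\sqrt{\frac{\mu s\,(\log n)(\beta+\log m)}{m}}\le\sqrt{\log n}.
$$

*In particular, if $\sigma=0$ and $x$ is $s$-sparse, then with this probability $x$ is the unique solution of basis pursuit. This last assertion also holds for $m>n$.*

### 1.2 Relation to the statements of Candès and Plan

We refer to the November 2010 arXiv version of [CP]. The last assertion above contains their noiseless Theorem 1.1.

Their main results are Theorem 1.2 (LASSO) and Theorem 1.3 (Dantzig selector), both for $m\le n$. These give the same $\ell_2$ and $\ell_1$ bounds, minimized over $s\le\bar s$. In place of our $1+\alpha_s$ they have $1+\alpha_{\rm CP}$ for the LASSO and $1+\alpha_{\rm CP}^2$ for the Dantzig selector, where

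$$
\alpha_{\rm CP}=\sqrt{(1+\beta)\,\mu s\log^5 n/m}\ \ge\ \alpha_s\log^{3/2}n .
$$

The values of $s$ that minimize the $\ell_2$ and $\ell_1$ bounds are deterministic. Applying Theorem 1 to these two values gives both of their theorems, with probability at least $1-6/n-2e^{-\beta}$.

The formula for $\alpha_{\rm CP}$ is printed in that version without the factor $\mu$. This is a misprint: their Section 4.1 loses a factor $\sqrt{s/r}$ with $r$ of order $m/((1+\beta)\mu\log^5n)$. Theorem 1 implies even the printed version whenever $\mu=O(\log^3n)$, which covers the Fourier, sub-Gaussian and sub-exponential ensembles. Section 6.2 shows that for $\mu=\log^4 n$ the printed $\ell_2$ bound fails for some LASSO minimizers, so the correction is necessary.

### 1.3 Previous proofs

The proof in [CP] has two substantial parts.

1. A dual certificate is built by Gross's golfing scheme [G]. This uses logarithmically many batches of rows, a schedule of batch sizes and tolerances, and a procedure for discarding failed batches. It is supported by four concentration estimates, one of which uses the matrix Bernstein inequality.
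2. A "weak RIP" is proved using Talagrand's majorizing measures, dual Sudakov minoration, the Rudelson–Vershynin estimates [RV], and a concentration theorem in Banach spaces.

The textbook treatment [FR, Chapter 12] and the anisotropic extension [KG] also use golfing. The stable version in [FR] avoids the weak RIP, but its $\ell_2$ bound is weaker by a factor $\sqrt s$. I know of no earlier proof of the full theorem that avoids either part. As I recall it, the journal version of [CP] restores $\mu$ and lowers the largest value of $\alpha_{\rm CP}$ from $\log^2n$ to $\log^{3/2}n$. Nothing below depends on this.

For the ordinary RIP, Burstein, Iosevich and Krause [BIK2] recently improved the bounds of Bourgain [B] and Haviv–Regev [HR] to $O(s\log(2s)\log(2en/s))$ rows of a flat orthogonal transform. This is optimal for Walsh matrices [BLLMR]. In general, therefore, the RIP of order $s$ fails at the sample size of Theorem 1.

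### 1.4 What is new, and what is borrowed

The simplification comes from two observations.

- **One potential replaces the weak RIP and matrix concentration.** A quadratic term on the support of $x_s$, added to a soft maximum, handles the fixed support, the remaining coordinates and their interaction at once (Lemma 2). We need only a lower bound on $\|Ah\|_2$ up to a constant factor, which keeps the argument short.
- **Golfing then becomes unnecessary.** Lemma 2 loses only a small multiple of $\sqrt{\log n}$. The obvious certificate $A^*A\,\mathrm{sgn}(x_s)$ already has relative error $1/\sqrt{\log n}$ on the support (Lemma 3). These two factors cancel.

Lemma 2 adapts the method of [BIK1, BIK2, BIK3]: correct one approximation from coarse to fine scales, charge all corrections to one potential, and count the correction records. Related earlier ideas are the perceptron and Winnow mistake bounds [N, L], sample compression [LW], the second sample of [VC], and the level sets of [B, HR]. We prove the lemma in full.

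Inexact certificates come from [G]. Inequality (11) and the projection of the noise in Section 5 are as in [CP], and we reprove them too.

## 2. Conventions

We use the real inner product $\langle f,g\rangle=\operatorname{Re}f^*g$ throughout. Let $T$ index $s$ largest entries of $x$ in magnitude. The vector $h_T$ agrees with $h$ on $T$ and vanishes elsewhere.

Replace by zero every row with $\|a_i\|_\infty^2>\mu$. By (1), this changes $A$ with probability at most $1/n$. At that cost we may assume that the rows are i.i.d. and that, with $\Sigma=\mathbb E\,aa^*$,

$$
\|a\|_\infty^2\le\mu,\qquad \Big(1-\frac1{20\sqrt n}\Big)I\preceq\Sigma\preceq I. \tag{2}
$$

In particular $\mu\ge19/20$. Set

$$
L=\log 2n,\qquad \ell=\beta+\log 60m,\qquad
\kappa=\frac{\mu s\,(\ell+(1+\beta)L)}{m},\qquad \alpha^2=\frac{\mu sL\ell}{m}.
$$

The hypothesis of Theorem 1 gives $\kappa\le C/C_0$, so we may take $\kappa$ smaller than any given absolute constant. The letter $C$ denotes absolute constants that do not depend on this choice. Note that

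$$
\alpha\le C\alpha_s,\qquad \alpha\le\sqrt{\kappa L}. \tag{3}
$$

## 3. A lower bound for $\|Ah\|_2$

Define the norm $N(h)=\sqrt s\,\|h_T\|_2+\sqrt L\,\|h_{T^c}\|_1$. It satisfies $N(h)\ge\|h\|_1$.

**Lemma 2.** *Let $b,b_1,\dots,b_m$ be i.i.d. random vectors in $[-1,1]^n$. With probability at least $1-e^{-\beta}/3$, every $h\in\mathbb R^n$ satisfies*

$$
m\,\mathbb E\langle b,h\rangle^2\le216\sum_{i=1}^m\langle b_i,h\rangle^2+974\,\ell\,N(h)^2. \tag{4}
$$

**Proof.** Take a second independent sample $b_1',\dots,b_m'$, and let $B=\{\pm b_i,\pm b_i':i\le m\}$. We describe the level sets of $|\langle\cdot,h\rangle|$ on $B$ by short words, and then take a union bound over words.

*Step 1: describing the level sets.* For $\theta\in\mathbb R^n$ let

$$
\psi(\theta)=\frac{\|\theta_T\|_2^2}{2s}+\frac1L\log\Big(\frac1n\sum_{j=1}^n\cosh(\sqrt L\,\theta_j)\Big).
$$

The second derivative of $\psi$ along any $b\in[-1,1]^n$ is at most $2$. Indeed, the first term contributes $\|b_T\|_2^2/s\le1$. The second contributes the variance of a random variable that takes the values $\pm b[j]\in[-1,1]$ with probabilities proportional to $e^{\pm\sqrt L\theta_j}$. Here $b[j]$ is the $j$th coordinate of $b$.

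A *word* $w$ is a nonempty finite sequence of letters from $B\cup\{\downarrow\}$, and $|w|$ is its length. Read it from left to right, starting in the state $(\theta,t)=(0,1)$:

- the letter $\downarrow$ halves $t$;
- a letter $b\in B$ adds $tb/2$ to $\theta$.

The final state $(\theta,t)$ defines the set

$$
S(w)=\{b\in B:\ |\langle b,\nabla\psi(\theta)\rangle|>2t\}.
$$

We claim that for every $h$ with $N(h)\le1$ there are words $w_1,w_2,\dots$ such that

$$
\{b\in B:|\langle b,h\rangle|>3\cdot2^{-j}\}\subseteq S(w_j)\subseteq\{b\in B:|\langle b,h\rangle|>2^{-j}\} \tag{5}
$$

for all $j\ge1$, and $\sum_{j\ge1}4^{-j}|w_j|\le9$.

To see this, put $\Phi(\theta)=\langle h,\theta\rangle-\psi(\theta)$. Then $\Phi(0)=0$. Also $\Phi\le3/2$ everywhere, because

$$
\langle h,\theta\rangle\le\frac{\|\theta_T\|_2}{\sqrt s}+\frac{\|\theta\|_\infty}{\sqrt L},
\qquad
\psi(\theta)\ge\frac{\|\theta_T\|_2^2}{2s}+\frac{\|\theta\|_\infty}{\sqrt L}-1 .
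$$

Write one growing word in rounds $j=1,2,\dots$. Begin round $j$ by appending $\downarrow$, so that $t=2^{-j}$. Then, as long as some $b\in B$ has $\langle b,h-\nabla\psi(\theta)\rangle>t$, append such a $b$. By Taylor's theorem, each such letter increases $\Phi$ by at least

$$
\frac t2\langle b,h-\nabla\psi(\theta)\rangle-\frac{t^2}4\ge\frac{t^2}4 .
$$

So round $j$ ends after a finite number $k_j$ of these letters, and $\sum_j4^{-j}k_j\le6$.

Let $w_j$ be the whole word at the end of round $j$. Since $B=-B$, at that moment $|\langle b,h-\nabla\psi(\theta)\rangle|\le2^{-j}$ for all $b\in B$. This gives (5). Moreover $|w_j|=j+k_1+\dots+k_j$, so

$$
\sum_{j\ge1}4^{-j}|w_j|=\frac49+\frac43\sum_{j\ge1}4^{-j}k_j\le9 .
$$

*Step 2: comparing the two samples.* Fix both samples, and swap each pair $b_i,b_i'$ independently with probability $1/2$. This preserves the joint law of the samples, and it changes neither $B$ nor any $S(w)$. For a fixed word $w$, consider

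$$
D(w)=\sum_{i=1}^m\big(\mathbf 1_{S(w)}(b_i')-3\cdot\mathbf 1_{S(w)}(b_i)\big).
$$

The terms are independent under the swaps. Each is identically $0$, identically $-2$, or uniform on $\{1,-3\}$. As $e^{1/2}+e^{-3/2}<2$, we get $\mathbb E\,e^{D(w)/2}\le1$. Hence $\mathbb P(D(w)>2\ell|w|)\le e^{-\ell|w|}$.

There are at most $5m$ letters. Therefore $D(w)\le2\ell|w|$ holds for all words at once, except with probability

$$
\sum_{k\ge1}(5me^{-\ell})^k\le e^{-\beta}/6 .
$$

Suppose it holds, and let $N(h)\le1$. By (5),

$$
\#\{i:|\langle b_i',h\rangle|>3\cdot2^{-j}\}\le3\,\#\{i:|\langle b_i,h\rangle|>2^{-j}\}+2\ell|w_j| .
$$

Multiply by $4^{-j}$ and sum over $j\ge1$. For $0\le p\le1$, summing geometric series gives

$$
\sum_{j\ge1:\ 3\cdot2^{-j}<p}4^{-j}\ge\frac{p^2}{27},\qquad \sum_{j\ge1:\ 2^{-j}<p}4^{-j}\le\frac{4p^2}3 .
$$

Thus, except with probability $e^{-\beta}/6$,

$$
\sum_i\langle b_i',h\rangle^2\le108\sum_i\langle b_i,h\rangle^2+486\,\ell\qquad\text{whenever }N(h)\le1. \tag{6}
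$$

*Step 3: removing the second sample.* Fix a first sample for which (4) fails, and a witness $h$ with $N(h)=1$. The left side of (6) is a sum of independent $[0,1]$-valued variables. Its mean is $M=m\,\mathbb E\langle b,h\rangle^2$ and its variance is at most $M$.

By Chebyshev's inequality, with probability at least $1/2$ this sum is at least $M-\sqrt{2M}\ge M/2-1$. In that case (6) fails, since (4) fails and $\ell\ge1$. So the probability that (4) fails is at most twice the probability that (6) fails. ∎

Apply Lemma 2 to $\operatorname{Re}a/\sqrt\mu$ and to $\operatorname{Im}a/\sqrt\mu$, and add the results. By (2), with probability at least $1-2e^{-\beta}/3$, every $h\in\mathbb R^n$ satisfies

$$
\tfrac{19}{20}\|h\|_2^2\le216\|Ah\|_2^2+\frac{C\mu\ell}m\big(s\|h_T\|_2^2+L\|h_{T^c}\|_1^2\big).
$$

Since $\mu\ell s/m\le\kappa$ is small, the $h_T$ term can be absorbed on the left. We obtain

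$$
s\|h\|_2^2\le Cs\|Ah\|_2^2+C\alpha^2\|h_{T^c}\|_1^2\qquad\text{for all }h\in\mathbb R^n. \tag{7}
$$

## 4. The certificate and the noise

We use the classical Bernstein inequality in Euclidean space; see [P, Theorems 3.3–3.4]. Let $X_1,\dots,X_m$ be independent copies of a random vector $X$ with $\|X\|_2\le K$ and $\mathbb E\|X\|_2^2\le V$. Then for $t>0$, with probability at least $1-2e^{-t}$,

$$
\Big\|\frac1m\sum_iX_i-\mathbb EX\Big\|_2\le2\sqrt{\frac{Vt}m}+\frac{2Kt}m. \tag{8}
$$

Put $\varepsilon=\operatorname{sgn}(x_T)$ and $v=A^*A\varepsilon-\varepsilon$.

**Lemma 3.** *With probability at least $1-1/n-e^{-\beta}/3$,*

$$
\|v\|_\infty\le\frac14,\qquad \|v_T\|_2\le\sqrt{s/L},\qquad \max_j\|Ae_j\|_2^2\le2. \tag{9}
$$

**Proof.** The vector $A^*A\varepsilon$ is an average of $m$ copies of $a\,(a^*\varepsilon)$, and $\|Ae_j\|_2^2$ is an average of $m$ copies of $|a[j]|^2$. By (2), $|a^*\varepsilon|\le s\sqrt\mu$ and $\mathbb E|a^*\varepsilon|^2\le s$. Apply (8) as follows.

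| $X$ | $K$ | $V$ | $t$ | deviation at most |
|---|---|---|---|---|
| $a[j]\,(a^*\varepsilon)$, for each $j$ | $\mu s$ | $\mu s$ | $2L$ | $C\sqrt\kappa$ |
| $a_T\,(a^*\varepsilon)$ | $\mu s^{3/2}$ | $\mu s^2$ | $\beta+2$ | $C\sqrt{\kappa s/L}$ |
| $\lvert a[j]\rvert^2$, for each $j$ | $\mu$ | $\mu$ | $2L$ | $C\sqrt\kappa$ |

The total failure probability is at most $4ne^{-2L}+2e^{-\beta-2}\le1/n+e^{-\beta}/3$. As for the means, (2) gives $\mathbb E|a[j]|^2\le1$ and

$$
\|\mathbb Ev\|_2=\|\Sigma\varepsilon-\varepsilon\|_2\le\tfrac1{20}\sqrt{s/n}\le\tfrac1{20}\min\{1,\sqrt{s/L}\}.
$$

For small $\kappa$, (9) follows. ∎

Let $P$ be the orthogonal projection of $\mathbb C^m=\mathbb R^{2m}$ onto $\{Ad_T:d\in\mathbb R^n\}$. Condition on a matrix $A$ satisfying (9). Let $f$ be any of the $3n$ vectors $Ae_j$, $\mathrm iAe_j$, $(I-P)Ae_j$.

Then $\langle f,z\rangle$ is a centered Gaussian of variance at most $2$. So $|\langle f,\zeta\rangle|>\gamma/3$ has probability at most $2n^{-25/9}$. Since $n\ge m$ is large when $C_0$ is large, $6n^{-16/9}\le1/n$. Hence, except with probability $1/n$,

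$$
\|A^*\zeta\|_\infty\le\gamma/2,\qquad \max_j|\langle(I-P)Ae_j,\zeta\rangle|\le\gamma/2. \tag{10}
$$

The noise enters the proof only through (10). These are the two conditions imposed on general noise in [CP, Section 4].

## 5. Proof of Theorem 1

Counting the truncation in Section 2, we may assume (7), (9) and (10) at a total cost of $3/n+e^{-\beta}$ in probability. The rest is deterministic. Let $\hat x$ solve either program, and write

$$
h=\hat x-x,\qquad H=\sqrt s\,\|h\|_2,\qquad u=\|h_{T^c}\|_1,\qquad \tau=\|x_{T^c}\|_1,\qquad g=s\gamma .
$$

Since $\|h\|_1\le H+u$, it suffices to show that $H+u\le C(1+\alpha)(\tau+g)$.

**Bounding $H$ in terms of $u$.** For every $d\in\mathbb R^n$ we have $|\langle Ad,A\hat x-y\rangle|\le\gamma\|d\|_1$. This follows from the constraint for the Dantzig selector, and from first-order optimality for the LASSO. As $Ah=(A\hat x-y)+\zeta$, (10) gives

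$$
|\langle Ad,Ah\rangle|\le2\gamma\|d\|_1. \tag{11}
$$

Take $d=h$ and use (7) to get $H^2\le Cg(H+u)+C\alpha^2u^2$. Therefore

$$
H\le C\big(g+\sqrt{gu}+\alpha u\big). \tag{12}
$$

**Using minimality.** We claim that

$$
\|\hat x\|_1-\|x\|_1\le u/2+Cg. \tag{13}
$$

For the Dantzig selector, $x$ is feasible by (10), so the left side is at most $0$. For the LASSO, comparing the objective at $\hat x$ and at $x$ gives

$$
\begin{aligned}
\gamma(\|\hat x\|_1-\|x\|_1)&\le\langle\zeta,Ah\rangle-\tfrac12\|Ah\|_2^2\\
&=\langle\zeta,(I-P)Ah_{T^c}\rangle+\langle P\zeta,Ah\rangle-\tfrac12\|Ah\|_2^2\\
&\le\gamma u/2+\tfrac12\|P\zeta\|_2^2 .
\end{aligned}
$$

Write $P\zeta=Ad$ with $d$ real and supported on $T$. By (10) and (7),

$$
\|Ad\|_2^2=\langle\zeta,Ad\rangle\le\gamma\sqrt s\,\|d\|_2\le C\gamma\sqrt s\,\|Ad\|_2 .
$$

So $\|P\zeta\|_2^2\le Cs\gamma^2$, which proves (13).

**Bounding $u$.** Treating $T$ and $T^c$ separately gives

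$$
\|\hat x\|_1-\|x\|_1\ge\langle\varepsilon,h\rangle+u-2\tau .
$$

By (9), and by (11) with $d=\varepsilon$,

$$
-\langle\varepsilon,h\rangle=\langle v,h\rangle-\langle A\varepsilon,Ah\rangle\le\frac H{\sqrt L}+\frac u4+2g .
$$

Combine these two inequalities with (13). Then use (12) and the bound $\alpha/\sqrt L\le\sqrt\kappa$ from (3):

$$
\frac u4\le2\tau+Cg+\frac H{\sqrt L}\le2\tau+Cg+C\sqrt{gu}+C\sqrt\kappa\,u .
$$

For small $\kappa$ the last term is at most $u/8$, and it follows that $u\le C(\tau+g)$. Now (12) gives $H\le C(1+\alpha)(\tau+g)$, as required. If $\sigma=0$ and $x$ is $s$-sparse, then $\tau=g=0$, so $h=0$. ∎

This proves Theorem 1 for $m\le n$, and with it the main theorems of [CP].

## 6. Two complements

### 6.1 Exact recovery when $m>n$

When $\sigma=0$, (10) is trivial, and exact recovery used $m\le n$ only to make $\kappa$ small. To remove this assumption we shrink the alphabet in Lemma 2. Replace the letters from $B$ by those from

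$$
B_0=\{\pm e_1,\dots,\pm e_n\}\cup\{b\in B:\|b\|_1>1\},
$$

keeping $S(w)$ a subset of $B$. The set $B_0$ is symmetric, lies in $[-1,1]^n$, and is unchanged by the swaps. Its convex hull contains $B$. So the approximation reached on $B_0$ at the end of each round also holds on $B$, and Step 1 is unchanged.

For $b=\operatorname{Re}a/\sqrt\mu$ or $b=\operatorname{Im}a/\sqrt\mu$, we have $\mathbb P(\|b\|_1>1)\le n\,\mathbb E\|b\|_2^2\le n^2/\mu$. The expected number of letters is therefore at most $M_0=2n+1+4mn^2/\mu$.

Redefine $\ell=\beta+\log12M_0$, and put $q=(|B_0|+1)e^{-\ell}$. The conditional failure probability in Step 2 is at most $\min\{1,\sum_{k\ge1}q^k\}\le2q$. Its expectation is at most $e^{-\beta}/6$, as before.

Finally, let $R=m/((1+\beta)\mu s\log n)\ge C_0$. Then $\ell\le C(1+\beta)\log n+\log R$, so $\kappa\le C(1+\log R)/R$ is small. With $\alpha$ defined by the new $\ell$, we still have $\alpha\le\sqrt{\kappa L}$, and Section 5 gives $h=0$. ∎

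### 6.2 Sharpness, and the missing factor $\mu$

This section is not needed for Theorem 1. Its second-moment argument is that of [BLLMR], adapted to our sampling model.

**Proposition 4.** *Let $r=2^k$, $n=r^4$, $2\le\mu\le\sqrt n$ and $m=\lfloor\mu rk^2/2\rfloor$. There are an isotropic distribution of coherence $\mu$ and a vector $x$ with $\|x\|_1=1$ such that the following holds as $k\to\infty$. For all sufficiently small $\sigma>0$, with probability $1-o(1)$, some LASSO solution satisfies $\|\hat x-x\|_2\ge1/(3\sqrt r)$.*

**Proof.** Index the coordinates by $\mathbb F_2^{4k}$. Let $\chi_\xi\in\{\pm1\}^n$ be the Walsh characters, and let $\mathbf 1=\chi_0$. Draw $\xi$ uniformly and, independently, $\eta\sim\mathrm{Bernoulli}(1/\mu)$.

If $\eta=1$ and $\xi\ne0$, set $a=\sqrt\mu\,\chi_\xi$. The remaining case has probability $p_0\ge1/2$, and there we set $a=\mathbf 1/\sqrt{np_0}$. Then $\mathbb E\,aa^*=\frac1n\sum_\xi\chi_\xi\chi_\xi^*=I$ and $\|a\|_\infty^2\le\mu$. Take $x=\mathbf 1/n$.

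*A sparse vector with the same measurements.* Call a $k$-dimensional subspace $U$ *missed* if no row has both $\eta_i=1$ and $\xi_i\in U^\perp$. This has probability $(1-p)^m$, where $p=1/(\mu r)$. If $\dim(U\cap W)=j$, then $U$ and $W$ are both missed with probability

$$
(1-2p+p2^{j-k})^m\le(1-p)^{2m}\exp(k^22^{j-k}).
$$

Here we used $(1-p)^2\ge1/2$ and $2mp\le k^2$. The exponential factor is $1+o(1)$ for $j=0$. For $1\le j\le k$ it is at most $e^{kj}$, because $2^j/j\le2^k/k$.

A given $U$ contains at most $r^j$ independent $j$-tuples. Each lies in a uniformly random $W$ with probability at most $(r/n)^j$. So the fraction of $W$ with $\dim(U\cap W)=j$ is at most $4^{-kj}$. The number $Z$ of missed subspaces thus satisfies

$$
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+o(1)+\sum_{j\ge1}(e/4)^{kj}=1+o(1).
$$

Hence, with probability $1-o(1)$, some $U$ is missed and some row is a multiple of $\mathbf 1$. Assume both, and let $x'=\mathbf 1_U/r$. Every sampled nontrivial character annihilates both $x$ and $x'$, and both vectors have coordinate sum $1$. So $Ax'=Ax$.

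*A distant minimizer.* Consider

$$
Q(\bar x)=\tfrac12\|A\bar x-y\|_2^2+\gamma\langle\mathbf 1,\bar x\rangle .
$$

This is at most the LASSO objective, with equality when $\bar x\ge0$. Since $\mathbf 1$ lies in the row space of $A$, the function $Q$ depends only on $A\bar x$ and attains its minimum. By scaling, it has a minimizer $x+\sigma d$, where $d$ depends on $A$ and $z$ but not on $\sigma$. Then

$$
\hat x=(x+x')/2+\sigma d
$$

also minimizes $Q$. For small enough $\sigma$ we have $\sigma\|d\|_2\le1/(2n)$ with probability $1-o(1)$. In that case $\hat x\ge0$, so $\hat x$ solves the LASSO. For large $k$,

$$
\|\hat x-x\|_2\ge\frac12\sqrt{\frac1r-\frac1n}-\frac1{2n}\ge\frac1{3\sqrt r}. \qquad ∎
$$

In this example $m\le n$ for large $k$. Fix $\beta=3$ and any constant $C_0$, and take

$$
s=\Big\lfloor \frac{m}{C_0(1+\beta)\mu\log n}\Big\rfloor\asymp r\log n .
$$

Then $\|x-x_s\|_1\le1$, and the noise term is negligible for small $\sigma$. Yet the error is at least a constant times $\sqrt{\log n}/\sqrt s$. So the factor $\alpha_s\asymp\sqrt{\log n}$ in the $\ell_2$ bound of Theorem 1 is attained.

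If $\mu=\log^4n$, the expression $\sqrt{(1+\beta)s\log^5n/m}$ stays bounded. The factor $\mu$ therefore cannot be omitted from $\alpha_{\rm CP}$ in a bound that applies, as the proof in [CP] does, to every minimizer.
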